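\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ima}{{\rm Im}\,}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\begin{document}

\title[Linear summation of nonharmonic Fourier series]
{Nonharmonic Fourier series: when is there a linear summation method?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complete and minimal system of exponentials in $L^2(-\pi,\pi)$ has a
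complete biorthogonal system, so every function is determined by its
nonharmonic Fourier series. We describe all systems for which the
function can be recovered from this series by a linear summation method.
The criterion is a two-weight inequality for the Hilbert transform which
involves only the modulus of the generating function. We then construct
a hereditarily complete system of exponentials with no linear summation
method. We also show that in the Sobolev norm of order $-1$ a linear
summation method exists for every complete and minimal system of
exponentials.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Statement of the problem}
Let $\Lambda\subset\C$ be such that the system
$\E(\Lambda)=\{e^{i\lambda t}\}_{\lambda\in\Lambda}$ is {\it exact},
that is, complete and minimal, in $L^2(-\pi,\pi)$. Denote by
$\{\gamma_\lambda\}$ the biorthogonal system, normalized by
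$\int_{-\pi}^\pi\gamma_\lambda(t)e^{i\mu t}dt=\delta_{\lambda\mu}$.
Each $y\in L^2(-\pi,\pi)$ has a nonharmonic Fourier series
\[
y\sim\sum_{\lambda\in\Lambda}c_\lambda(y)e^{i\lambda t},\qquad
c_\lambda(y)=\int_{-\pi}^\pi y\gamma_\lambda\,dt .
\]
Here are three senses, each implying the previous one, in which this
series may represent $y$.
\begin{itemize}
\item[(U)] {\it Uniqueness}: the coefficients determine $y$.
Equivalently, $\{\gamma_\lambda\}$ is complete.
\item[(H)] {\it Hereditary completeness}: every $y$ lies in the closed
span of the terms of its series.
\item[(S)] {\it Existence of a linear summation method}: there is a
matrix $\{w_n(\lambda)\}$, with finitely many nonzero entries in each
row, such that for every $y$
\begin{equation}\label{method}
S_ny:=\sum_{\lambda\in\Lambda}w_n(\lambda)c_\lambda(y)e^{i\lambda t}
\longrightarrow y\qquad\text{in }L^2(-\pi,\pi).
\end{equation}
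\end{itemize}

R.M. Young \cite{Y} proved that (U) always holds. A. Baranov and
Yu. Belov \cite{BB} studied (U) for systems of reproducing kernels in
de Branges and model spaces. They found that it may fail there, and that
Young's theorem extends to a wide class of spaces. With A. Borichev
\cite{BBB} they showed that (H) may fail for exponentials, although only
with a one-dimensional defect (see also \cite{BBB2,BBBY}).

Property (S) is the one that provides a formula for $y$, and less is
known about it. Yu. Belov and Yu. Lyubarskii \cite{BL} proved (S) under
the Muckenhoupt condition on the generating function of $\Lambda$. For
abstract systems in a Hilbert space (H) does not imply (S), by an example
of D. Larson and W. Wogen \cite{LW} (see also \cite{ALL}). This leaves
the following question, both parts of which have been open as far as we
know.

\begin{question}
Which exact systems of exponentials have a linear summation method?
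Does every hereditarily complete system of exponentials have one?
\end{question}

We answer both parts. No separation or regularity of $\Lambda$ is
assumed, and the frequencies may be arbitrary complex numbers.

\subsection{The generating function}
Let $PW$ be the Paley--Wiener space of entire functions of exponential
type at most $\pi$, with the norm of $L^2(\R)$. Exactness of
$\E(\Lambda)$ means that $\Lambda$ is a uniqueness set for $PW$ and that
there is an entire function $G$, with simple zeros exactly at $\Lambda$,
such that
\[
g_\lambda(z):=\frac{G(z)}{G'(\lambda)(z-\lambda)}\in PW,\qquad
\lambda\in\Lambda
\]
(see \cite[Lecture 18]{Le}). This is the {\it generating function}. Note
that $G/(1+|x|)\in L^2(\R)$ and $G\notin L^2(\R)$.

If $u/(1+|t|)\in L^1(\R)$, we put
\[
\Ca u(z)=\int_\R\frac{u(t)\,dt}{t-z},\qquad
\Ca_+u(x)=\lim_{y\to+0}\Ca u(x+iy)
=\pi iu(x)+{\rm p.v.}\int_\R\frac{u(t)\,dt}{t-x}.
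\]
The {\it logarithmic length} of a set $E\subset\R$ is
$\ell(E)=\int_E(1+|x|)^{-1}dx$.

\begin{definition}
A measurable function $m\ge0$ on $\R$ is called admissible for $G$ if
\begin{equation}\label{adm}
\int_\R|\Ca_+u|^2\,\frac{m^2}{|G|^2}\,dx\le\int_\R\frac{|u|^2}{|G|^2}\,dx
\qquad\text{for all } u=Gh,\ h\in L^2(\R).
\end{equation}
\end{definition}

By the Hunt--Muckenhoupt--Wheeden theorem \cite[Chapter VI]{Ga}, a
positive constant is admissible if and only if $|G|^2$ satisfies the
Muckenhoupt condition $(A_2)$. In general \eqref{adm} is a two-weight
inequality for the Hilbert transform. Such inequalities are described in
real variable terms in \cite{LSSU,La}; we will not need this description.

\subsection{Main theorems}
Our first result is a criterion for summability.

\begin{theorem}\label{main1}
Let $\E(\Lambda)$ be an exact system with the generating function $G$.
The following are equivalent:

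{\rm (i)} $\E(\Lambda)$ has a linear summation method;

{\rm (ii)} it has a linear summation method with $\|S_n\|\le1$;

{\rm (iii)} there is an admissible function $m$ such that
$\displaystyle\int_\R\frac{m(x)}{1+|x|}\,dx=+\infty$.
\end{theorem}

So summability depends only on $|G|$ on the real line, and it is
preserved when $|G|$ is replaced by a comparable function. Two special
cases are easy to check.

\begin{corollary}\label{cor}
Let $\E(\Lambda)$ be an exact system.

{\rm (a)} Suppose that $|G|\le v$ on $\R$, where $v^2\in(A_2)$, and
$\int_\R\frac{|G(x)|\,dx}{v(x)(1+|x|)}=+\infty$. Then $\E(\Lambda)$ has a
linear summation method.

{\rm (b)} Suppose that $G\in L^2(\R\setminus E)$ for a set $E$ of finite
logarithmic length. Then $\E(\Lambda)$ has no linear summation method.
\end{corollary}

The choice $v=|G|$ in (a) gives the existence statement of \cite{BL}.
Logarithmic length was brought into this subject by Baranov, Belov and
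A. Kulikov \cite{BBK}. They considered functions $G$ which are small
outside a lacunary sequence of intervals. Under additional technical
conditions they proved that (H) holds exactly when the union of the
intervals has infinite logarithmic length. This might suggest that (H)
and (S) coincide for exponentials. They do not.

\begin{theorem}\label{main2}
There exists an exact system $\E(\Lambda)$ which is hereditarily complete
and has no linear summation method. One can take $\Lambda$ with
$|\ima\lambda|=O(\log|\lambda|)$, $|\lambda|\to\infty$.
\end{theorem}

\subsection{Summation in a weaker norm}
The obstruction to summability disappears at the cost of one derivative.
Let $W^{-1,2}$ be the dual of the Sobolev space $W_0^{1,2}(-\pi,\pi)$.

\begin{theorem}\label{main3}
For every exact system $\E(\Lambda)$ there is a matrix $\{w_n(\lambda)\}$
with finitely many nonzero entries in each row such that the operators
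$S_n$ from \eqref{method} satisfy
\[
\sup_{\|y\|_{L^2}\le1}\|S_ny-y\|_{W^{-1,2}}\longrightarrow0 .
\]
\end{theorem}

Thus every nonharmonic Fourier series is summable to its function in the
sense of distributions on $(-\pi,\pi)$. This contains Young's theorem.
The proof also gives a short route to the one-dimensional defect theorem
of \cite{BBB} (Remark \ref{defect}).

The resulting picture is as follows:

$*$ a summation method in $W^{-1,2}$ always exists (Theorem \ref{main3});

$*$ whether one exists in $L^2$ is decided by $|G|$ (Theorem \ref{main1});

$*$ hereditary completeness is strictly weaker than summability in $L^2$
(Theorem \ref{main2}).
\medskip

The methods in Theorems \ref{main1} and \ref{main3} are obtained by
duality, so the matrices are not explicit. Section 2 contains an identity
on which all three theorems rest, and the proof of Theorem \ref{main3}.
Theorem \ref{main1} is proved in Sections 3 and 4, and Theorem
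\ref{main2} in Section 5.

We write $A\lesssim B$ for an inequality $A\le CB$ whose constant does
not depend on the running parameters, and $A\asymp B$ for a two-sided
one. The Hardy spaces $H^p$ and the Smirnov class refer to the upper
half-plane $\C^+$ unless stated otherwise. We use freely the standard
facts about them and the weak type $(1,1)$ estimates for the
Hardy--Littlewood maximal function and the maximal Hilbert transform
\cite{Ga}.

\section{Trace class operators. Proof of Theorem \ref{main3}}

The transform $y\mapsto\int_{-\pi}^\pi y(t)e^{izt}dt$ is a multiple of a
unitary map of $L^2(-\pi,\pi)$ onto $PW$, and it sends $\gamma_\lambda$
to $g_\lambda$. Put
\[
P_\lambda f=f(\lambda)g_\lambda,\qquad f\in PW,
\]
and let $\A$ be the linear span of the operators $P_\lambda$. With
respect to the bilinear form $\int y_1y_2\,dt$, the operator $S_n$ from
\eqref{method} is the transpose of
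$D_n=\sum w_n(\lambda)P_\lambda\in\A$. We call a trace class operator $X$
on $PW$ {\it null} if $\tr(XP_\lambda)=0$ for all $\lambda\in\Lambda$.

The following duality argument is known (cf. \cite{ALL}).

\begin{lemma}\label{dual}
Each of the statements {\rm (i)} and {\rm (ii)} of Theorem \ref{main1}
holds if and only if $\tr X=0$ for every null operator $X$.
\end{lemma}

\begin{proof}
If (i) holds, then the operators $D_n$ are uniformly bounded and tend
weakly to $I$. So $\tr X=\lim\tr(XD_n)=0$ for every null $X$.

Conversely, assume that null operators have zero trace. We claim that $I$
is in the weak$^*$ closure of the unit ball of $\A$. Otherwise there is a
trace class operator $X$ with
\[
|\tr X|>s:=\sup\{|\tr(XD)|:\ D\in\A,\ \|D\|\le1\}.
\]
Extend the functional $D\mapsto\tr(XD)$ from $\A$ to all compact
operators with the same norm. We get an operator $Y$ of trace norm $s$
such that $X-Y$ is null. But $\tr(X-Y)\ne0$, which proves the claim.
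Hence there are contractions $D_n\in\A$ tending weakly to $I$. Their
transposes are contractions tending weakly, and therefore strongly, to
$I$. This gives (ii).
\end{proof}

For $w\in\C$ define an operator $M(w)$ on $PW$ by
\[
(M(w)f)(z)=\frac{G(w)f(z)-f(w)G(z)}{z-w}.
\]
Estimating the norm on a horizontal line at distance at least $1$ from
$w$, we see that $\|M(w)\|\lesssim1+|w|$ in every horizontal strip. Thus
$M$ is an entire operator function, and
$M(\lambda)=-G'(\lambda)P_\lambda$ for $\lambda\in\Lambda$. The quotient
$M(w)/G(w)$ is the resolvent of a rank one perturbation of a selfadjoint
operator, as in \cite{BY}. For non-real $w$ we have
\begin{equation}\label{form}
\langle M(w)f,h\rangle=G(w)\,\Ca(f\bar h)(w)-f(w)\,\Ca(G\bar h)(w).
\end{equation}

Every trace class operator can be written as
\begin{equation}\label{X}
X=\sum_j\langle\cdot,h_j\rangle f_j,\qquad
\sum_j\big(\|f_j\|^2+\|h_j\|^2\big)<+\infty .
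\end{equation}
We put $\nu=\sum_jf_j\bar h_j\in L^1(\R)$, so that $\tr X=\int\nu$, and
$|\vec f\,|=(\sum_j|f_j|^2)^{1/2}$. Identities for Cauchy transforms of
the following kind go back to \cite{BB,BBB}, where they are written for a
single vector and in discrete form.

\begin{proposition}\label{ident}
If $X$ is null, then $\tr(XM(w))=0$ for all $w\in\C$. In particular,
\begin{equation}\label{main_eq}
G(w)\,\Ca\nu(w)=\sum_jf_j(w)\,\Ca(G\bar h_j)(w),\qquad w\in\C\setminus\R .
\end{equation}
\end{proposition}

\begin{proof}
The entire function $\tr(XM(w))$ vanishes on $\Lambda$, so it equals
$G(w)r(w)$ with $r$ entire. Fix $\lambda_0\in\Lambda$ and
$b>|\ima\lambda_0|+1$, and put $g=G/(z-\lambda_0)$. Since
$\Ca(G\bar h)(w)=\langle g,h\rangle+(w-\lambda_0)\Ca(g\bar h)(w)$, formula
\eqref{form} gives
\[
gr=g\,\Ca\nu-\sum_jf_j\,\Ca(g\bar h_j)
-\frac1{w-\lambda_0}\sum_j\langle g,h_j\rangle f_j .
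\]
Hence $|gr|\lesssim|g|+|\vec f\,|$ for $|\ima w|\ge b$. In the strip
$|\ima w|\le b$ the function $gr$ is bounded, by the estimate for
$\|M(w)\|$. So $gr$ has exponential type at most $\pi$ and is square
integrable on a horizontal line, that is, $gr\in PW$. The function
$gr-r(\lambda_0)g$ vanishes on $\Lambda$. Therefore $r$ is a constant.

Assume that $r\ne0$, and let $w=x+ib$. We have $\Ca\nu(w)\to0$ as
$|x|\to\infty$ and $G(\Ca\nu-r)=\sum f_j\Ca(G\bar h_j)$. So for large
$|x|$
\begin{equation}\label{self}
|G(w)|^2\lesssim|\vec f(w)|^2\int_\R\frac{|G(t)|^2}{|t-w|^2}\,dt .
\end{equation}
For $R\ge2b$ put $\omega_R(x)=R^2/(R^2+x^2)$ and
$N_R=\int_\R|G|^2\omega_R\,dx<+\infty$. The function
$e^{-i\pi z}G(z)/(z-iR)$ belongs to the Hardy space $H^2$ of the
half-plane $\{\ima z<b\}$, whence
\[
N_R\lesssim\int_\R|G(x+ib)|^2\omega_R(x)\,dx .
\]
Also $\omega_R(x)|t-w|^{-2}\lesssim\omega_R(t)$. Both estimates are
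uniform in $R$. By \eqref{self}, for all large $x_0$,
\[
N_R\le C\int_{|x|\le x_0}|G(x+ib)|^2dx
+CN_R\int_{|x|>x_0}|\vec f(x+ib)|^2dx,
\]
where $C$ does not depend on $R$ and $x_0$. Choose $x_0$ so that the last
term is at most $N_R/2$. Then $N_R$ stays bounded as $R\to\infty$, and so
$G\in L^2(\R)$. This contradiction shows that $r=0$.
\end{proof}

\begin{proof} (of Theorem \ref{main3}).
Fix a non-real point $a\notin\Lambda$ and put $K=M(a)/G(a)$. Then
\[
(Kf)(n)=\frac{f(n)}{n-a}-\frac{f(a)}{G(a)}\cdot\frac{G(n)}{n-a},
\qquad n\in\mathbb Z .
\]
Restriction to $\mathbb Z$ is a unitary map of $PW$ onto $\ell^2$, so $K$
is compact. By Proposition \ref{ident}, every continuous functional on
the space of compact operators which annihilates $\A$ annihilates $K$.
Thus $K$ is a norm limit of operators from $\A$. Since
$P_\lambda K=(\lambda-a)^{-1}P_\lambda$, we have $\A K=\A$. So there are
$D_n\in\A$ with $\|D_nK-K\|\to0$.

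Let $\psi\in W_0^{1,2}(-\pi,\pi)$ and let $\Psi\in PW$ be its transform.
Then $(z-a)\Psi\in PW$, the norm of this function is
$\lesssim\|\psi\|_{W^{1,2}}$, and $K[(z-a)\Psi]=\Psi$. Hence
\[
\|D_n\Psi-\Psi\|\lesssim\|D_nK-K\|\cdot\|\psi\|_{W^{1,2}} .
\]
It remains to pass to the transposed operators.
\end{proof}

Let us restate (H) in these terms. If it fails for $y$, put
$\Lambda_1=\{\lambda:c_\lambda(y)=0\}$. The subspace on which all
$c_\lambda$, $\lambda\in\Lambda_1$, vanish is then strictly larger than
the closed span of $\E(\Lambda\setminus\Lambda_1)$. Take a vector
$y_0\ne0$ in their orthogonal difference, and let $f$ be the transform of
$\bar y_0$. Then
\begin{equation}\label{mixed}
f\perp g_\lambda,\quad\lambda\in\Lambda_1,\qquad\qquad
f(\lambda)=0,\quad\lambda\in\Lambda\setminus\Lambda_1 .
\end{equation}
So the operator $\langle\cdot,f\rangle f$ is null, and \eqref{main_eq}
becomes
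\begin{equation}\label{rank1}
f(w)\,\Ca(G\bar f)(w)=G(w)\,\Ca(|f|^2)(w),\qquad w\in\C\setminus\R .
\end{equation}

\begin{remark}\label{defect}
{\rm The function $\Ca(|f|^2)$ has no non-real zeros. By \eqref{rank1}, a
nonzero solution of \eqref{mixed} cannot vanish at a non-real point
outside $\Lambda$. Hence, for any $\Lambda_1$, the space of solutions has
dimension at most one. This is the theorem from \cite{BBB} mentioned in
the Introduction.}
\end{remark}

\section{Admissible functions. Sufficiency in Theorem \ref{main1}}

\begin{lemma}\label{admlem}
{\rm (a)} If $m$ is admissible, then $m\le1/\pi$ a.e. and
$\int_{|x|\ge2}m^2|xG|^{-2}dx<+\infty$.

{\rm (b)} If condition {\rm (iii)} of Theorem \ref{main1} fails, then
\begin{equation}\label{tails}
\sup_m\int_{|x|>R}\frac{m(x)}{1+|x|}\,dx\to0,\qquad
\tau(R):=\sup_m\int_\R\frac{m(x)}{|x+iR|}\,dx\to0
\end{equation}
as $R\to\infty$, where the suprema are taken over all admissible $m$.
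\end{lemma}

\begin{proof}
(a) For $u\ge0$ we have $|\Ca_+u|\ge\pi u$, which gives the first claim.
For the second, apply \eqref{adm} to the function $u$ equal to $|G|$ on
$[0,1]$ and to $0$ elsewhere.

(b) Suppose the first relation fails. Then there are $\delta>0$ and
admissible functions $m_j$ with disjoint bounded supports such that
$\int m_j(1+|x|)^{-1}dx\ge\delta$. The function
$m=\frac12\sum_{j\ge1}m_j/j$ is admissible, because
$m^2=\sum m_j^2/(4j^2)$, and it satisfies (iii). The second relation
follows from the first one and (a).
\end{proof}

\begin{lemma}\label{loglength}
If $\nu\in L^1(\R)$ and $\int\nu=1$, then the set
$\{x:|x\,\Ca_+\nu(x)|<1/2\}$ has finite logarithmic length.
\end{lemma}

\begin{proof}
Put $I_k=\{2^k\le|x|<2^{k+1}\}$, and let $\nu_k$ be the restriction of
$\nu$ to $I_{k-1}\cup I_k\cup I_{k+1}$. By dominated convergence,
$x\,\Ca_+(\nu-\nu_k)(x)\to-1$ uniformly on $I_k$ as $k\to\infty$. By the
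weak type estimate, the set $\{x\in I_k:|x\,\Ca_+\nu_k(x)|>1/4\}$ has
logarithmic length $\lesssim\|\nu_k\|_1$. Finally,
$\sum_k\|\nu_k\|_1<+\infty$.
\end{proof}

\begin{proof} (of the implication (iii) $\Rightarrow$ (ii)).
By Lemma \ref{dual}, it suffices to exclude a null operator \eqref{X}
with $\tr X=1$. Let $\nu^{(n)}=\sum_{j\le n}f_j\bar h_j$. Passing to
boundary values in \eqref{form}, we get, for a.e. $x\in\R$,
\[
G\,\Ca_+\nu^{(n)}-\sum_{j\le n}f_j\,\Ca_+(G\bar h_j)
=\sum_{j\le n}\langle M(x)f_j,h_j\rangle .
\]
As $n\to\infty$, the right-hand side tends to zero by Proposition
\ref{ident}, while $\Ca_+\nu^{(n)}\to\Ca_+\nu$ in measure. Hence
\[
|\Ca_+\nu|\le\frac{|\vec f\,|}{|G|}
\Big(\sum_j|\Ca_+(G\bar h_j)|^2\Big)^{1/2}\qquad\text{a.e.}
\]
By \eqref{adm} and the Cauchy--Schwarz inequality,
$\int m|\Ca_+\nu|\,dx<+\infty$ for every admissible $m$. Since $m$ is
bounded, Lemma \ref{loglength} yields $\int m(1+|x|)^{-1}dx<+\infty$.
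This contradicts (iii).
\end{proof}

\section{Necessity in Theorem \ref{main1}}

We attach to each contraction $D\in\A$ a bounded function on $\R$, its
symbol. We show that the Hankel form with this symbol obeys a weighted
estimate. An argument of Nehari type then produces an admissible
function. The link between two-weight inequalities and Nehari's theorem
is due to M. Cotlar and C. Sadosky \cite{CS}.

Fix $D=\sum w(\lambda)P_\lambda\in\A$ with $\|D\|\le1$, and put
$\alpha_\lambda=w(\lambda)/G'(\lambda)$. All constants in Lemmas
\ref{diff}, \ref{hankel} and Proposition \ref{nehari} are absolute. Let
\[
\kappa_\pm(z)=\frac1\pi\int_0^\pi e^{\mp izt}dt,\qquad
\eta=\kappa_+-\kappa_-,\qquad
\psi(z)=\frac{\eta(z)}z=\frac{2(1-\cos\pi z)}{\pi iz^2}.
\]
These functions belong to $PW$. Also $\kappa_\pm(0)=1$, $\psi\in L^1(\R)$,
and $z\mapsto\kappa_\pm(\lambda-z)$ is bounded in $\C^\pm$ for each
$\lambda$. Define the symbols of $D$ by
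\[
\phi_\pm(x)=\big(D[\kappa_\pm(\cdot-x)]\big)(x)
=\sum_\lambda\alpha_\lambda\,\kappa_\pm(\lambda-x)\frac{G(x)}{x-\lambda},
\qquad x\in\R .
\]
The first expression shows that $|\phi_\pm|\lesssim1$, and the second
that $\phi_\pm\in L^1(\R)$. Put
\[
d(x)=\frac{\phi_+(x)-\phi_-(x)}{G(x)}
=-\sum_\lambda\alpha_\lambda\psi(\lambda-x).
\]

\begin{lemma}\label{diff}
For all $h\in L^2(\R)$ we have $\|d\,\Ca_+(Gh)\|_2\lesssim\|h\|_2$. In
other words, $c|\phi_+-\phi_-|$ is admissible for an absolute constant
$c>0$.
\end{lemma}

\begin{proof}
For $x\in\R$ put $v_x=D[\eta(\cdot-x)]$ and $\psi_x=\psi(\cdot-x)$. Since
$\eta(\lambda-x)=(\lambda-x)\psi(\lambda-x)$, we have
\[
v_x(t)-(t-x)(D\psi_x)(t)
=\sum_\lambda\alpha_\lambda\frac{G(t)}{t-\lambda}(\lambda-t)\psi(\lambda-x)
=d(x)G(t).
\]
Therefore, for a.e. $x$,
\[
\begin{aligned}
d(x)\,\Ca_+(Gh)(x)
&=v_x(x)\bigg(\pi ih(x)+{\rm p.v.}\int_{|t-x|<1}\frac{h(t)\,dt}{t-x}\bigg)
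+\int_{|t-x|<1}\frac{v_x(t)-v_x(x)}{t-x}h(t)\,dt\\
&\quad+\int_{|t-x|\ge1}\frac{v_x(t)h(t)}{t-x}\,dt
-\int_\R(D\psi_x)(t)h(t)\,dt .
\end{aligned}
\]
We have $\|v_x\|_2\le\|\eta\|_2$. As $v_x\in PW$, this implies
$\|v_x\|_\infty+\|v_x'\|_\infty\lesssim1$. So the first two terms define
bounded operators on $L^2(\R)$. The third term is at most a constant
times
\[
\bigg(\int_{|t-x|\ge1}\frac{|h(t)|^2}{(t-x)^2}\,dt\bigg)^{1/2},
\]
and the $L^2$ norm of this function is $\lesssim\|h\|_2$. Finally, the
functional $f\mapsto\int(Df)h$ on $PW$ has the form $\int f\tilde h$ with
$\|\tilde h\|_2\le\|h\|_2$. So the last integral equals
$\int\psi(t-x)\tilde h(t)\,dt$, and it remains to recall that
$\psi\in L^1(\R)$.
\end{proof}

\begin{lemma}\label{hankel}
Let $h,Gh\in L^2(\R)$ and $F=\Ca(Gh)\in H^2$. Suppose that $\Phi\in H^1$,
$f\in e^{-i\pi z}H^2$, and $G\Phi=fF$ in $\C^+$. Then
\[
\Big|\int_\R\phi_+\Phi\,dx\Big|\lesssim\|f\|_2\|h\|_2 .
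\]
\end{lemma}

\begin{proof}
Split the spectrum of $f$ at the origin: $f=f_-+f_+$, where $f_+\in H^2$
and $f_-\in PW\cap H^2(\C^-)$. For $\lambda\in\Lambda$ put
\[
b_\lambda(z)=\frac{\kappa_-(\lambda-z)f_-(z)-f_-(\lambda)}{z-\lambda},
\qquad
N_\lambda(z)=\frac{\kappa_+(\lambda-z)f_+(z)+f_-(\lambda)}{z-\lambda}\,F(z).
\]
Then on $\R$
\begin{equation}\label{split}
\kappa_+(\lambda-x)\frac{G(x)}{x-\lambda}\,\Phi
=-\psi(\lambda-x)f_-F+b_\lambda F+N_\lambda .
\end{equation}

The function $b_\lambda$ is entire and is $O(1/|z|)$ in $\C^-$, so
$b_\lambda\in H^2(\C^-)$. Since $F$ is $2\pi i$ times the Riesz projection
of $Gh$, we get $\int b_\lambda F=2\pi i\int b_\lambda Gh$.

The function $N_\lambda$ is in the Smirnov class. Indeed, if
$\lambda\in\C^+$, there is no pole at $\lambda$, because
$f(\lambda)F(\lambda)=G(\lambda)\Phi(\lambda)=0$; if $\lambda\notin\C^+$,
then $z-\lambda$ is an outer function. All the other terms of
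\eqref{split} are integrable. Hence $N_\lambda\in H^1$ and
$\int N_\lambda=0$.

Multiply \eqref{split} by $\alpha_\lambda$, sum over $\lambda$ and
integrate. Since $G\sum\alpha_\lambda b_\lambda=\phi_-f_--Df_-$, we obtain
\[
\int_\R\phi_+\Phi\,dx=\int_\R d\,f_-F\,dx
+2\pi i\int_\R(\phi_-f_--Df_-)h\,dx .
\]
Now apply Lemma \ref{diff} and the bounds $|\phi_-|\lesssim1$,
$\|D\|\le1$.
\end{proof}

Let $Z$ be the space of functions $\Phi$ with
$(1+|G|^2)\Phi\in L^1(\R)$. It contains all measurable functions
dominated by $(1+x^2)^{-1}$.

\begin{proposition}\label{nehari}
There is a function $b$ such that $c|b|$ is admissible for an absolute
constant $c>0$, and
\[
\int_\R\phi_+\Phi\,dx=\int_\R b\,\Phi\,dx,\qquad\Phi\in H^1\cap Z .
\]
\end{proposition}

\begin{proof}
For $\Phi\in Z$ let $\|\Phi\|_*$ be the infimum of
$\|f\|_2(\sum_j\|h_j\|_2^2)^{1/2}$ over all $f\in L^2(\R)$ and all finite
families $\{h_j\}$ with $h_j,Gh_j\in L^2(\R)$ such that
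\begin{equation}\label{major}
|G\Phi|\le|f|\Big(\sum_j|\Ca_+(Gh_j)|^2\Big)^{1/2}\qquad\text{a.e.}
\end{equation}
This is a seminorm. To check the triangle inequality, normalize both
representations by $\|f\|_2^2=\sum\|h_j\|_2^2$, join the two families and
use the Cauchy--Schwarz inequality. The choice $f=|\Phi|^{1/2}$,
$h=|\Phi|^{1/2}|G|/G$ shows that $\|\Phi\|_*\le\|\Phi\|_1$.

We claim that
\begin{equation}\label{star}
\Big|\int_\R\phi_+\Phi\,dx\Big|\lesssim\|\Phi\|_*,\qquad\Phi\in H^1\cap Z .
\end{equation}
Let $\Phi\ne0$ satisfy \eqref{major}. Put $F_j=\Ca(Gh_j)$, and let
$F\in H^2$ be the outer function with $|F|^2=\sum|F_j|^2$ on $\R$. We show
that $F$ is again a Cauchy transform of the same kind, by a vector form
of the usual argument for division by inner factors (cf. \cite{Ha}). The
functions $\Theta_j=F_j/F$ belong to $H^\infty$, and $\sum|\Theta_j|^2=1$
on $\R$. Put $h=\sum\overline{\Theta}_jh_j$. Then
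$\|h\|_2^2\le\sum\|h_j\|_2^2$ and $Gh\in L^2(\R)$. Multiplication by
$\overline\Theta_j$ preserves $H^2(\C^-)$. So, with $\mathbb P$ the Riesz
projection onto $H^2$,
\[
\Ca(Gh)=2\pi i\,\mathbb P\Big(\sum_j\overline\Theta_jGh_j\Big)
=\mathbb P\Big(\sum_j\overline\Theta_jF_j\Big)=F .
\]
Put $f_0=G\Phi/F$. The function $e^{i\pi z}f_0$ is in the Smirnov class,
and $|f_0|\le|f|$ on $\R$. Hence $f_0\in e^{-i\pi z}H^2$, and \eqref{star}
follows from Lemma \ref{hankel}.

By the Hahn--Banach theorem, the functional in \eqref{star} extends to
$Z$ with the same bound. Since $\|\cdot\|_*\le\|\cdot\|_1$, the extension
is given by a function $b\in L^\infty(\R)$. Let $f,h,Gh\in L^2(\R)$. Apply
the bound to functions $\Phi$ with $b\Phi\ge0$ and
$|\Phi|=|f\,\Ca_+(Gh)/G|$ on a bounded set where this expression is
bounded, $\Phi=0$ elsewhere. Exhausting $\R$ by such sets, we get
\[
\int_\R\frac{|b\,f\,\Ca_+(Gh)|}{|G|}\,dx\lesssim\|f\|_2\|h\|_2 .
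\]
Thus $\|b\,\Ca_+(Gh)/G\|_2\lesssim\|h\|_2$. The restriction
$Gh\in L^2(\R)$ is removed by truncating $h$ and using Fatou's lemma.
\end{proof}

\begin{proof} (of the implication (ii) $\Rightarrow$ (iii)).
Let $D_n\in\A$ be contractions tending weakly to $I$. Their symbols
$\phi_{n,\pm}$ are uniformly bounded and tend to $\kappa_\pm(0)=1$
pointwise. Let $b_n$ be given by Proposition \ref{nehari}. Assume that
(iii) fails, so that \eqref{tails} holds.

For $R>1$ the function $\Phi_R=(z+i)^{-1}-(z+iR)^{-1}$ belongs to
$H^1\cap Z$. So $\int\phi_{n,+}\Phi_R=\int b_n\Phi_R$. Letting
$R\to\infty$ and using $\phi_{n,+}\in L^1(\R)$ and $\tau(R)\to0$, we get
$\int\phi_{n,+}(x+i)^{-1}dx=\int b_n(x+i)^{-1}dx$. Consequently, for every
$R>1$,
\[
\int_\R\frac{\phi_{n,+}}{x+i}\,dx
=\int_\R\phi_{n,+}\Phi_R\,dx+\int_\R\frac{b_n}{x+iR}\,dx .
\]
The first term on the right tends to $\int\Phi_R=0$ as $n\to\infty$. The
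second is $O(\tau(R))$ uniformly in $n$. Hence
\begin{equation}\label{upper}
\int_\R\frac{\phi_{n,+}}{x+i}\,dx\to0 .
\end{equation}

Now write $f^*(z)=\overline{f(\bar z)}$ and apply the same argument to
the set $\overline\Lambda$, the generating function $G^*$ and the
operators $f\mapsto(D_nf^*)^*$. The admissible functions are the same.
Since $\kappa_+^*=\kappa_-$, the symbol $\phi_{n,+}$ is replaced by
$\overline{\phi_{n,-}}$. We obtain $\int\phi_{n,-}(x-i)^{-1}dx\to0$.

By Lemma \ref{diff}, the functions $c|\phi_{n,+}-\phi_{n,-}|$ are
admissible. They tend to zero pointwise and boundedly, so \eqref{tails}
gives $\int|\phi_{n,+}-\phi_{n,-}|(1+|x|)^{-1}dx\to0$. Therefore
$\int\phi_{n,+}(x-i)^{-1}dx\to0$. Subtracting \eqref{upper}, we find that
\[
\int_\R\frac{\phi_{n,+}(x)}{1+x^2}\,dx\to0 .
\]
But this integral tends to $\pi$. The contradiction proves (iii). Together
with Lemma \ref{dual} and Section 3, this completes the proof of Theorem
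\ref{main1}.
\end{proof}

\begin{proof} (of Corollary \ref{cor}).
(a) Since $v^{-2}\in(A_2)$, we have
\[
\int|\Ca_+u|^2v^{-2}\lesssim\int|u|^2v^{-2}\le\int|u|^2|G|^{-2}.
\]
So a small multiple of $|G|/v$ is admissible.

(b) We may assume that $[-2,2]\subset E$. By Lemma \ref{admlem}(a), every
admissible $m$ satisfies
\[
\int_\R\frac{m\,dx}{1+|x|}\le\ell(E)+\|G\|_{L^2(\R\setminus E)}
\bigg(\int_{|x|\ge2}\frac{m^2\,dx}{|xG|^2}\bigg)^{1/2}<+\infty .
\qedhere
\]
\end{proof}

\section{A hereditarily complete system without a summation method}

We construct a function $G$ with many narrow peaks. They will occupy a
set of finite logarithmic length, so Corollary \ref{cor}(b) will apply.
On the other hand, $G$ will have no zeros in large discs around the
peaks. If $f$ satisfies \eqref{rank1}, then $f/G$ is analytic in these
discs. We will see that in a typical disc it is almost constant, so that
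$f$ inherits the peaks of $G$ and cannot be square integrable.

We use Levinson's theorem \cite[Chapter VII, D.7]{Ko}. Let $L\ge e$ be a
decreasing function on $(0,b)$ with $\int_0^b\log\log L(y)\,dy<+\infty$.
Then the analytic functions $q$ in a rectangle $|x|<a$, $|y|<b$ which
satisfy $|q(x+iy)|\le L(|y|)$ form a normal family.

\begin{lemma}\label{normal}
Let $q_k$ be analytic in the unit disc $\mathbb D$, and let $A_k,B_k$ be
analytic in $\mathbb D\setminus\R$. Suppose that $A_k$ has no zeros,
$q_kB_k=A_k$, and
\[
|A_k(\zeta)-1|+|B_k(\zeta)-1|\le\frac{\delta_k}{|\ima\zeta|},\qquad
\delta_k\to0 .
\]
Then $q_k\to1$ uniformly on $[-1/2,1/2]$.
\end{lemma}

\begin{proof}
The functions $B_k$ have no zeros, and we may assume $\delta_k\le1/10$.
Let $|x|<3/5$ and $0<y<1/5$. In the disc with center $x+i/5$ and radius
$1/5-y/2$ we have $|B_k|<3/y$, and $|B_k|\ge1/2$ at the center. Harnack's
inequality for the positive harmonic function $\log(3/(y|B_k|))$ gives
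\[
\log\frac3{y|B_k(x+iy)|}\le\frac1y\log\frac6y .
\]
The same holds in the lower half-plane. So $|q_k(x+iy)|\le\exp(C/y^2)$ in
the rectangle $|x|<3/5$, $|y|<1/5$. By Levinson's theorem $\{q_k\}$ is a
normal family there. It remains to note that $q_k\to1$ off the real line.
\end{proof}

\begin{proof} (of Theorem \ref{main2}).

{\bf Step 1. Construction of $G$.} For each $k\ge2$ there is a real
trigonometric polynomial $\Pi_k$ of period $1$, with no zeros in the strip
$|\ima z|\le1$, such that
\[
\Pi_k\ge\frac1k\ \text{ on }\R,\qquad
\Pi_k(x)\le\frac2k\ \text{ if }\dist(x,\mathbb Z)\ge k^{-2},\qquad
1\le\int_0^1\Pi_k^2\,dx\le2 .
\]Indeed, take a continuous periodic function which satisfies these
inequalities strictly. Approximate its logarithm uniformly by a real
trigonometric polynomial $p$. Then replace $e^p$ by a partial sum of its
Fourier series, which converges uniformly in the strip.

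Choose $T_k\ge1$ so that $\Pi_k(z/T_k)$ has exponential type at most $1$.
Let $\chi(z)=(\sin z/z)^2$, and put
\[
G_1(z)=\frac{\sin^2(\pi z/2)}{z^2},\qquad
G_k(z)=\frac1{\sqrt{x_k}}\,\chi\Big(\frac z{x_k}\Big)
\Pi_k\Big(\frac z{T_k}\Big),\quad k\ge2 .
\]
Here $x_k>4$, so the functions $G_k$, $k\ge2$, have type at most $2$.
Put also
\[
J_k=[x_k,2x_k],\qquad
E_k=\big\{x:\ k^{-2}x_k\le|x|\le k^2x_k,\
\dist(x/T_k,\mathbb Z)\le k^{-2}\big\}.
\]
We choose the numbers $x_k$ inductively, so large that
\smallskip

a) $x_k\ge k^2T_k$, $x_{k+1}\ge x_k^4$, and $G_k\le2^{-k}$ on $\R$;

b) $\|G_k\|_2\asymp1$, and the $L^2$ norm of $G_k$ outside the set
$\{\sqrt{x_k}\le|x|<\sqrt{x_{k+1}}\}$ is at most $2^{-k}$;

c) $\ell(E_k)\lesssim k^{-2}\log k$ and
$\int_{\R\setminus E_k}G_k^2\,dx\lesssim k^{-2}$;

d) $|G_k(z)|>\sum_{j\ge1,\,j\ne k}|G_j(z)|$ whenever
$\dist(z,J_k)\le T_k$.
\smallskip

Let us explain why this is possible. After the substitution $x=x_ks$, the
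periodic factors in the integrals tend weakly to their mean values as
$x_k\to\infty$. This gives $\|G_k\|_2\asymp1$ and c); note that the
integral of $\chi^2$ over $\{|s|<k^{-2}\}\cup\{|s|>k^2\}$ is $O(k^{-2})$.
The rest of b) holds once $x_k$, and then $x_{k+1}$, is large. In the
region in d) we have $|G_k|\ge c_kx_k^{-1/2}$, while the terms with $j<k$
are at most $C_kx_k^{-2}$; the constants $c_k,C_k>0$ do not depend on
$x_k$. The terms with $j>k$ are made small by the later choices.

Put $\Omega=\sum_{k\ge2}G_k$. Then $|\Omega(z)|\le e^{2|\ima z|}$ and
$\Omega>0$ on $\R$. Let
\[
G=\gamma G_1+\Omega,
\]
where $\gamma\in(0,1)$ and $-\gamma$ is not a critical value of
$\Omega/G_1$. Then $G$ is positive and bounded on $\R$, it has
exponential type $\pi$, and its zeros are simple. Let $\Lambda$ be the
zero set of $G$. Since $|G_1(z)|\asymp|z|^{-2}e^{\pi|\ima z|}$ for
$|\ima z|\ge1$, we have $|\ima\lambda|=O(\log|\lambda|)$. By b) and c),
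\begin{equation}\label{size}
G\notin L^2(\R),\qquad
\int_{|x|<\sqrt{x_{k+1}}}G^2\,dx\lesssim k,\qquad
\int_{\sqrt{x_k}\le|x|<\sqrt{x_{k+1}}}G^2\,dx\lesssim1,
\end{equation}
and $G\in L^2(\R\setminus E)$, where $E=\bigcup E_k$ has finite
logarithmic length.
\smallskip

{\bf Step 2. Exactness and absence of a summation method.} Clearly,
$G/(z-\lambda)\in PW$ for $\lambda\in\Lambda$. Suppose that $f\in PW$
vanishes on $\Lambda$. Then $f/G$ is an entire function of exponential
type, and it is $O(|z|^2)$ on the four rays $\arg z=\pm\pi/4,\pm3\pi/4$.
By the Phragm\'en--Lindel\"of principle it is a polynomial. Since
$G\notin L^2(\R)$, we get $f=0$. Thus $\E(\Lambda)$ is exact and $G$ is
its generating function. By Corollary \ref{cor}(b), there is no linear
summation method.
\smallskip

{\bf Step 3. Choice of a typical point.} Assume that $\E(\Lambda)$ is not
hereditarily complete. Then there is $f\in PW$, $\|f\|=1$, which satisfies
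\eqref{rank1}:
\begin{equation}\label{eq5}
f\,\Ca u=G\,\Ca\nu,\qquad u=G\bar f,\quad\nu=|f|^2 .
\end{equation}
Let $u_k$ and $\nu_k$ be the restrictions of $u$ and $\nu$ to
$\tilde J_k=[x_k/2,4x_k]$, and put $\varepsilon_k=\|\nu_k\|_1$. By
\eqref{size}, $\|u_k\|_1\lesssim\sqrt{\varepsilon_k}$. Since
$\sum\varepsilon_k\le1$, we may restrict $k$ to a subsequence along which
\begin{equation}\label{small}
k\varepsilon_k\to0 .
\end{equation}

For $\mu\in L^1(\R)$ put
$\mu^\sharp(t)=\mathcal M\mu(t)+\sup_{y>0}|\Ca\mu(t+iy)|$, where
$\mathcal M$ is the Hardy--Littlewood maximal operator. By the weak type
estimates, there is a point $t=t_k\in J_k$ such that
\begin{equation}\label{typical}
\nu_k^\sharp(t)\lesssim\frac{\varepsilon_k}{x_k},\qquad
u_k^\sharp(t)\lesssim\frac{\sqrt{\varepsilon_k}}{x_k}.
\end{equation}
Below $w=t+T_k\zeta$ with $\zeta\in\mathbb D\setminus\R$. For real $s$ we
have $|s-w|\gtrsim|\ima\zeta|\cdot|s-t-iT_k|$. Comparing $\Ca\mu(w)$ with
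$\Ca\mu(t+iT_k)$, we therefore get
$|\Ca\mu(w)|\lesssim\mu^\sharp(t)/|\ima\zeta|$. Hence
\begin{equation}\label{near}
|t\,\Ca\nu_k(w)|\lesssim\frac{\varepsilon_k}{|\ima\zeta|},\qquad
|t\,\Ca u_k(w)|\lesssim\frac{\sqrt{\varepsilon_k}}{|\ima\zeta|}.
\end{equation}

The remaining parts of the transforms are almost constant in the disc
$|w-t|<T_k$. By dominated convergence, uniformly in this disc,
\begin{equation}\label{far1}
t\,\Ca(\nu-\nu_k)(w)\to-1 .
\end{equation}
By \eqref{size}, a) and the boundedness of $G$, we have
$\int_{\R\setminus\tilde J_k}G(s)^2(s-t)^{-2}ds\lesssim k/x_k^2$. So the
number $U_k:=t\,\Ca(u-u_k)(t)$ satisfies
\begin{equation}\label{far2}
|U_k|\lesssim\sqrt k,\qquad
|t\,\Ca(u-u_k)(w)-U_k|\lesssim\frac{\sqrt k\,T_k}{x_k}\le\frac1k .
\end{equation}

{\bf Step 4. The far field dominates.} Since $f$ is continuous,
\eqref{typical} gives $|f(t)|^2\lesssim\varepsilon_k/x_k$. On the other
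hand, $G(t)\ge G_k(t)\gtrsim1/(k\sqrt{x_k})$. Take \eqref{eq5} at the
point $t+iy$, multiply by $t$ and let $y\to+0$. In view of
\eqref{typical} and \eqref{far1}, for large $k$ we obtain
\[
\sqrt{\varepsilon_k}\,\big(|U_k|+\sqrt{\varepsilon_k}\big)\gtrsim\frac1k .
\]
By \eqref{small}, it follows that
$|U_k|\gtrsim1/(k\sqrt{\varepsilon_k})$. Therefore
\begin{equation}\label{dominate}
\frac{\sqrt{\varepsilon_k}+1/k}{|U_k|}
\lesssim k\varepsilon_k+\sqrt{\varepsilon_k}\to0 .
\end{equation}

{\bf Step 5. The contradiction.} With $w=t+T_k\zeta$, put
\[
A_k(\zeta)=-t\,\Ca\nu(w),\qquad
B_k(\zeta)=\frac{t\,\Ca u(w)}{U_k},\qquad
q_k(\zeta)=-U_k\frac{f(w)}{G(w)} .
\]
By d), the function $q_k$ is analytic in $\mathbb D$. By \eqref{eq5},
$q_kB_k=A_k$. Since $\nu\ge0$, the function $A_k$ has no non-real zeros.
The estimates \eqref{near}--\eqref{dominate} show that Lemma \ref{normal}
applies. So $|f|\ge G/(2|U_k|)$ on the interval
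$I=[t-T_k/2,t+T_k/2]$ for large $k$.

This interval is a full period of $\Pi_k(x/T_k)$, whence
$\int_IG^2\,dx\gtrsim T_k/x_k$. Using \eqref{far2} and \eqref{typical}, we
conclude that
\[
\frac{T_k}{kx_k}\lesssim\frac1{|U_k|^2}\int_IG^2\,dx
\lesssim\int_I|f|^2dx\lesssim\frac{T_k\varepsilon_k}{x_k}.
\]
Thus $k\varepsilon_k\gtrsim1$, contrary to \eqref{small}. Hence
$\E(\Lambda)$ is hereditarily complete.
\end{proof}

\begin{remark}
{\rm The frequencies in this example are not real, and the growing
zero-free discs are essential for the proof. We do not settle here whether
a hereditarily complete system with real frequencies always has a linear
summation method. Theorems \ref{main1} and \ref{main3} hold for real and
complex frequencies alike.}
\end{remark}

\end{document}
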